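\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\frakf}{\mathfrak{f}}
\newcommand{\Dep}{\operatorname{Dep}}
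\newcommand{\Gal}{\operatorname{Gal}^Q}
\newcommand{\pRes}{\operatorname{pRes}}
\newcommand{\dRes}{\operatorname{dRes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ms}{\cale_{\rm MS}}

\begin{document}

\title[Transitivity of locality Galois groups]{Directional derivatives and the\\
transitivity of locality Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A meromorphic germ with linear poles can be assigned a finite value in many ways,
called generalised evaluators. Guo, Paycha and Zhang showed that, when the admissible
fractions form a locality polynomial algebra, the locality Galois group acts
transitively on these evaluators. We give a short and self-contained proof. Its main
tool is the injectivity of a directional derivative on polar germs with a given
supporting space, which replaces conical Laurent expansions and the study of
dependence subspaces built on them.

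We then verify the polynomial hypothesis for Chen fractions and Speer fractions by
restricting to one polar hyperplane, with no use of the structure theory of shuffle
algebras. In all these cases an abelian group of translations already acts simply
transitively.
\end{abstract}

\subjclass[2020]{32A20, 32A27, 08A55, 81T15, 05A05}
\keywords{meromorphic germ, locality, Galois group, evaluator, Chen fraction,
renormalisation}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to derive the classification of generalised evaluators on
meromorphic germs with linear poles from elementary properties of partial derivatives
and partial fractions.

\subsection{From minimal subtraction to generalised evaluators}
In one variable, minimal subtraction evaluates a germ at a pole by keeping the
constant term of its Laurent series. Speer's analytic renormalisation~\cite{Sp} uses
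several variables, and calls for linear forms which extend evaluation at zero and
factorise over germs in separate variables. In the locality framework of Clavier, Guo,
Paycha and Zhang~\cite{CGPZ}, separation of variables is expressed as orthogonality
for an inner product $Q$. The resulting linear forms are the {\bf generalised
evaluators} of~\cite{GPZ}. The basic one is the multivariable minimal subtraction
$\ms$.

\subsection{Locality Galois groups and transitivity}
A set $\cals$ of fractions generates a locality algebra $\calb$ over the constants and
a locality algebra $\cala$ over the holomorphic germs. Guo, Paycha and Zhang attach to
$\cala$ a {\bf locality Galois group}. Their main theorem~\cite[Theorem~5.7]{GPZ}
states that, if $\calb$ is a locality polynomial algebra on a set of fractions, then
every generalised evaluator on $\cala$ has the form
\[
\cale=\ms\circ\varphi
\]
with $\varphi$ in this group. It applies to the Chen fractions of multiple zeta values
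and to the Speer fractions of Feynman amplitudes~\cite[Corollary~5.8]{GPZ}.

The automorphism $\varphi$ found in~\cite{GPZ} sends a generator $x$ to $x+\cale(x)$,
and we use the same one. The work lies in the following two problems.

\begin{question}\label{pb:one}
Show that this substitution is well defined on $\cala$, and that both it and its
inverse respect orthogonality.
\end{question}

\begin{question}\label{pb:two}
Find locality polynomial generators for Chen fractions and Speer fractions.
\end{question}

In~\cite{GPZ}, Problem~\ref{pb:one} is solved in three stages: the Laurent expansions
on families of cones from~\cite{GPZ3}, a series of results on dependence subspaces,
and a reduction theorem for Galois groups. Problem~\ref{pb:two} is solved by combining
a locality version of Radford's theorem~\cite{Ra}, the shuffle relation for
fractions~\cite{GX}, and a criterion for linear independence in terms of cones.

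\subsection{Directional derivatives and pointed words}
We solve Problem~\ref{pb:one} with one observation. On polar germs with supporting
space $U$, a derivative $\partial_v$ acts only on the numerators if $v$ is orthogonal
to $U$, and is injective otherwise. This separates germs with different supporting
spaces, and it also computes the dependence subspace of a sum. The idea of removing
fractions by differentiation, and of detecting the others by their decay at infinity,
comes from the proof of~\cite[Theorem~1]{BV} by Brion and Vergne. Derivatives of Chen
fractions are used for other purposes in~\cite{GHXZ,GXZ}.

For Problem~\ref{pb:two}, we take as generators the fractions whose least index occurs
only in the outermost denominator. That index can then be eliminated on the outermost
polar hyperplane, and an induction follows. Restriction to a pole is a standard device
for hyperplane arrangements, see~\cite{BV}. The bijection used to count monomials is a
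variant of Foata's fundamental transformation~\cite[Chapter~10]{Lo}. It appears for
ordered set partitions in the work of Early~\cite{Ea}, who obtains an analogous basis
for characteristic functions of permutohedral cones.

\subsection{Outline of the paper}
Section~\ref{sec:germs} proves the statement on derivatives (Lemma~\ref{lem:der}) and
its consequence for sums of polar germs (Proposition~\ref{pp:key}).
Section~\ref{sec:group} constructs the translations (Theorem~\ref{thm:trans}), which
settles Problem~\ref{pb:one}. Section~\ref{sec:chen} settles Problem~\ref{pb:two}
(Theorem~\ref{thm:chen}). Transitivity is obtained in Section~\ref{sec:eval}
(Theorem~\ref{thm:main} and Corollary~\ref{co:main}). There we also make explicit an
extension of scalars which the statement in~\cite{GPZ} requires
(Remark~\ref{rk:scalars}). The closing \S\ref{ss:comp}, which the main proof does not
use, recovers the reduction theorem and shows that the polynomial hypothesis cannot be
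dropped. None of our proofs relies on a result from the works cited.

\section{Meromorphic germs with linear poles}\label{sec:germs}
This section fixes the notation, and then studies sums of polar germs by
differentiating them.

\subsection{Dependence subspaces and polar germs}
Let $Q$ be an inner product on $\R^\infty=\bigcup_k\R^k$ which is rational on rational
vectors. We extend it $\C$-bilinearly, and identify a vector $u$ with the linear form
$Q(u,\cdot)$. All germs are taken at zero, and a germ on $\C^k$ is regarded as a germ
on $\C^{k+1}$ through the orthogonal projection. Each computation below takes place in
a sufficiently large $\C^k$.

For a subfield $K$ of $\C$, let $\calm_{K+}$ be the ring of holomorphic germs with
Taylor coefficients in $K$. The setting of~\cite{GPZ} is $K=\Q$. Poles will always be
given by rational linear forms.

The {\bf dependence subspace} $\Dep(f)$ of a meromorphic germ $f$ is the smallest
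space of linear forms of which $f$ is a function. A germ is independent of a linear
coordinate exactly when the corresponding partial derivative vanishes. Hence
\begin{equation}\label{eq:dep}
\partial_vf=0\quad\Longleftrightarrow\quad v\perp\Dep(f).
\end{equation}
Two germs are {\bf orthogonal}, written $f\perp g$, if $\Dep(f)\perp\Dep(g)$. Note
that $\Dep(f+g)$ and $\Dep(fg)$ lie in $\Dep(f)+\Dep(g)$.

A {\bf simplex fraction} is a germ $b=L_1^{-s_1}\cdots L_n^{-s_n}$, with linearly
independent rational forms $L_j$ and integers $s_j\geq1$. We allow $n=0$, that is,
$b=1$. The {\bf p-order} of $b$ is $s_1+\cdots+s_n$. Since
\begin{equation}\label{eq:db}
\partial_vb=-\sum_j s_jL_j(v)\,\frac{b}{L_j},
\end{equation}
the space $\Dep(b)$ is the span of the $L_j$, called the {\bf supporting space} of $b$.
A product of orthogonal simplex fractions is a simplex fraction, and p-orders and
supporting spaces add. Simplex fractions have rational coefficients, so their linear
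independence over $\Q$ and over $\C$ are equivalent.

For a space $U$ spanned by finitely many rational forms, let $\calm_U$ be the span of
the germs $hb$, where $b$ is a simplex fraction with supporting space $U$ and $h$ is
holomorphic with $h\perp b$. For $U\neq0$ such a germ $hb$ is a {\bf polar germ},
while $\calm_0=\calm_{\C+}$. Writing $z=z'+z''$ according to $\C^k=U\oplus U^\perp$,
the elements of $\calm_U$ are the finite sums $\sum_i h_i(z'')\,b_i(z')$. By fixing
$z''$ we see that, for linearly independent $b_i$,
\begin{equation}\label{eq:freeze}
\sum_i h_i(z'')\,b_i(z')=0\quad\Longrightarrow\quad h_i=0\ \text{ for all } i.
\end{equation}

\subsection{Directional derivatives and the induced decompositions}

\begin{lemma}\label{lem:der}
Every $\partial_v$ maps $\calm_U$ into itself. If $v$ is not orthogonal to $U$, then
$\partial_v$ is injective on $\calm_U$.
\end{lemma}

\begin{proof}
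The first claim follows from Eq.~\eqref{eq:db} and the Leibniz rule. For the second,
write $v=v'+v''$ with $0\neq v'\in U$ and $v''\in U^\perp$. Write a nonzero
$f\in\calm_U$ as $\sum_{p\leq q}f_p$, where $f_p$ collects the terms of p-order $p$
and $f_q\neq0$. Each $f_p$ is homogeneous of degree $-p$ in $z'$, so the part of
$\partial_vf$ of degree $-q-1$ in $z'$ is $\partial_{v'}f_q$.

If $\partial_vf=0$, then $f_q(z'+tv',z'')$ is therefore constant in $t$, for $z'$ off
the poles. It also tends to $0$ as $t\to\infty$, because every simplex fraction with
supporting space $U$ has a denominator $L_j$ with $L_j(v')\neq0$. So $f_q=0$, a
contradiction.
\end{proof}

The first item below is contained in~\cite[Theorem~5.3]{GPZ3}. The second takes the
place of the results of~\cite[\S2.3]{GPZ}.

\begin{prop}\label{pp:key}
\leavevmode
\begin{enumerate}
\item\label{it:direct} The sum of the spaces $\calm_U$ is direct.
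\item\label{it:dep} Let $b_1,\ldots,b_r$, $r\geq1$, be linearly independent simplex
fractions, and let $h_1,\ldots,h_r$ be nonzero holomorphic germs with $h_i\perp b_i$.
Then $f=\sum_ih_ib_i$ is nonzero, and
\[
\Dep(f)=\sum_i\big(\Dep(h_i)+\Dep(b_i)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:direct} Suppose that $\sum_Uf_U=0$, with $f_U\in\calm_U$ not all zero. The
coefficients of $f_U(tz)$ as a Laurent series in $t$ lie in $\calm_U$ and have
polynomial numerators. Keeping a single power of $t$, we may thus assume that all
numerators are polynomials.

Take $U$ maximal with $f_U\neq0$. Any other $W$ with $f_W\neq0$ does not contain $U$,
so there is a vector $v_W$ orthogonal to $W$ but not to $U$. The operator
$\partial_{v_W}$ differentiates only the numerators of $f_W$, so a large power
$\partial_{v_W}^N$ kills $f_W$. Applying $D=\prod_W\partial_{v_W}^N$ to the relation
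gives $Df_U=0$. This contradicts Lemma~\ref{lem:der}.

\smallskip\noindent
\eqref{it:dep} Group the terms by supporting space, as $f=\sum_Uf_U$. Each $f_U$ is
nonzero by Eq.~\eqref{eq:freeze}, so $f\neq0$ by Item~\eqref{it:direct}. Suppose that
$\partial_vf=0$. As $\partial_vf_U$ lies in $\calm_U$, Item~\eqref{it:direct} gives
$\partial_vf_U=0$ for each $U$, and then Lemma~\ref{lem:der} gives $v\perp U$. Thus
$\partial_vb_i=0$ for all $i$. Eq.~\eqref{eq:freeze}, applied to $\partial_vf_U$, now
gives $\partial_vh_i=0$ for all $i$. By Eq.~\eqref{eq:dep}, $\Dep(f)$ contains every
$\Dep(h_i)$ and $\Dep(b_i)$. The opposite inclusion is clear.
\end{proof}

Consequently, a germ $f$ in $\bigoplus_U\calm_U$ has well defined components $f_{U,p}$
with supporting space $U$ and p-order $p$. The following notions of~\cite{GPZ,GPZ3}
are read off from them.
\begin{enumerate}
\item The {\bf minimal subtraction} $\ms(f)$ is the value at zero of the holomorphic
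component $f_{0,0}$.
\item The {\bf p-residue} $\pRes(f)$ is obtained by keeping the nonzero components
with the largest $p$, and replacing each numerator $h$ by $h(0)$, that is, setting
$z''=0$ in each of these components.
\item The {\bf d-residue} $\dRes(f)$ is obtained in the same way from the nonzero
components with the largest $\dim U$.
\end{enumerate}

\section{Locality transformation groups on meromorphic germs}\label{sec:group}
In this section we expand the elements of a locality algebra in a basis of fractions,
and use the expansion to translate the generators.

\subsection{Locality algebras and their Galois groups}
Fix a set $\cals$ of nonconstant simplex fractions. Let $\Pi(\cals)$ be the set of
products of pairwise orthogonal elements of $\cals$, including the empty product $1$.
Let $\calb_K$ be the $K$-span of $\Pi(\cals)$, and let
\[
\cala_K:=\Big\{\sum_ih_ib_i\ \Big|\ h_i\in\calm_{K+},\ b_i\in\Pi(\cals),\
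h_i\perp b_i\Big\}.
\]
A {\bf locality algebra} will mean a space of germs which contains $1$ and is closed
under products of orthogonal pairs. A {\bf locality homomorphism} is a linear map
$\varphi$ with $\varphi(1)=1$ such that $f\perp g$ implies
$\varphi(f)\perp\varphi(g)$ and $\varphi(fg)=\varphi(f)\varphi(g)$.

\begin{lemma}\label{lem:normal}
Let $(b_i)$ be a basis of $\calb_\Q$ contained in $\Pi(\cals)$. Every $f\in\cala_K$
has a unique expansion $f=\sum_ih_ib_i$ with $h_i\in\calm_{K+}$ and $h_i\perp b_i$.
If $f$ is orthogonal to $f'=\sum_jh'_jb_j$, then, summing over nonzero terms,
\begin{equation}\label{eq:prod}
ff'=\sum_{i,j}(h_ih'_j)(b_ib_j),\qquad\text{where}\quad
b_i\perp b_j\quad\text{and}\quad h_ih'_j\perp b_ib_j.
\end{equation}
In particular, $\cala_K$ and $\calb_K$ are locality algebras.
\end{lemma}

\begin{proof}
Each step is an application of Proposition~\ref{pp:key}.\eqref{it:dep}. The expansion
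of $b\in\Pi(\cals)$ in the basis involves only $b_i$ with $\Dep(b_i)\subseteq\Dep(b)$,
and any $h\perp b$ is orthogonal to these. This gives existence. Uniqueness is the
nonvanishing assertion. Finally, if $f\perp f'$, then both factors of a nonzero term
$h_ib_i$ are orthogonal to both factors of a nonzero term $h'_jb_j$.
\end{proof}

\begin{defn}[{\cite[Definition~3.13]{GPZ}}]
The {\bf locality Galois group} $\Gal(\cala_K/\calm_{K+})$ consists of the $K$-linear
bijections $\varphi$ of $\cala_K$ such that $\varphi$ and $\varphi^{-1}$ are locality
homomorphisms, $\varphi$ fixes $\calm_{K+}$ pointwise, $\varphi(\calb_K)=\calb_K$, and
$\varphi$ preserves the p-residue and the d-residue.
\end{defn}

\subsection{Translations of locality polynomial algebras}
Let $X\subseteq\Pi(\cals)\setminus\{1\}$. No element of $X$ is orthogonal to itself.
So the {\bf locality monomials} in $X$ are the products $x^F:=\prod_{x\in F}x$, indexed
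by the finite sets $F$ of pairwise orthogonal elements of $X$. They lie in
$\Pi(\cals)$.

\begin{defn}[{\cite[Definition~4.1]{GPZ}}]
The set $X$ is a {\bf locality polynomial basis} of $\calb_\Q$ if the $x^F$ are
linearly independent and $X$ lies in no proper locality subalgebra of $\calb_\Q$.
\end{defn}

In this case the $x^F$ form a linear basis of $\calb_\Q$. Indeed, if two linear
combinations of monomials are orthogonal, then so are the monomials occurring in them,
by Proposition~\ref{pp:key}.\eqref{it:dep}. The span of the monomials is thus a
locality algebra containing $X$. Lemma~\ref{lem:normal} therefore expands each
$f\in\cala_K$ uniquely as $\sum_Fh_Fx^F$ with $h_F\perp x^F$.

\begin{theorem}\label{thm:trans}
Let $X$ be a locality polynomial basis of $\calb_\Q$. For a map $c\colon X\to K$,
define the {\bf translation}
\[
\tau_c\Big(\sum_Fh_Fx^F\Big):=\sum_Fh_F\prod_{x\in F}\big(x+c(x)\big).
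\]
Then $c\mapsto\tau_c$ is a group homomorphism from $(K^X,+)$ to
$\Gal(\cala_K/\calm_{K+})$.
\end{theorem}

\begin{proof}
With $c^G:=\prod_{x\in G}c(x)$, we have, for $h\perp x^F$,
\begin{equation}\label{eq:tri}
\tau_c(hx^F)=hx^F+\sum_{G\subsetneq F}c^{F\setminus G}\,hx^G,
\end{equation}
and $h\perp x^G$ in every term. So $\tau_c$ is a linear map of $\cala_K$ into itself,
which fixes $\calm_{K+}$ and maps $\calb_K$ into itself. Applying $\tau_d$ to
Eq.~\eqref{eq:tri} replaces each $x$ by $x+d(x)$. Hence $\tau_d\tau_c=\tau_{c+d}$, and
$\tau_c$ has inverse $\tau_{-c}$.

By Proposition~\ref{pp:key}.\eqref{it:dep}, $\Dep(f)$ contains $\Dep(h_F)$ and
$\Dep(x)$ whenever $h_F\neq0$ and $x\in F$. So $\Dep(\tau_cf)\subseteq\Dep(f)$, and
$\tau_c$ preserves orthogonality. It is multiplicative on orthogonal pairs by
Eq.~\eqref{eq:prod}, since orthogonal monomials $x^F$ and $x^G$ have product
$x^{F\sqcup G}$.

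Finally, for $G\subsetneq F$, both the p-order and the dimension of the supporting
space are smaller for $x^G$ than for $x^F$. By Eq.~\eqref{eq:tri}, $f$ and $\tau_cf$
have the same terms of largest p-order and the same terms of largest dimension. So
they have the same residues.
\end{proof}

\section{Locality polynomial algebras of Chen and Speer fractions}\label{sec:chen}
This section produces a locality polynomial basis for fractions with nested poles. It
does not use Lemma~\ref{lem:der} or its consequences.

Fix orthonormal rational forms $z_1,z_2,\ldots$, and put $z_I:=\sum_{i\in I}z_i$. Fix
also a family $\cali$ of nonempty finite subsets of $\Z_{>0}$. A {\bf word} is a
sequence $w=(I_1,s_1)\cdots(I_k,s_k)$, $k\geq0$, with pairwise disjoint $I_j\in\cali$
and integers $s_j\geq1$. Its {\bf index set} is $[w]:=I_1\cup\cdots\cup I_k$, its
{\bf weight} is $s_1+\cdots+s_k$, and its fraction is
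\[
\frakf_w:=\frac{1}{z_{I_1}^{s_1}\,z_{I_1\cup I_2}^{s_2}\cdots
z_{I_1\cup\cdots\cup I_k}^{s_k}}.
\]
These are the {\bf Chen fractions} when $\cali$ consists of the singletons, and the
{\bf Speer fractions} when $\cali$ consists of all nonempty finite sets. We take
$\cals=\{\frakf_w\mid w\text{ nonempty}\}$. The supporting space of $\frakf_w$ is
spanned by the $z_{I_j}$, so $\frakf_w\perp\frakf_{w'}$ exactly when
$[w]\cap[w']=\emptyset$.

We need only the following weak form of the shuffle relation of~\cite{GX}.

\begin{lemma}\label{lem:prod}
If $J=[w]$ and $J'=[w']$ are disjoint, then $\frakf_w\frakf_{w'}$ is an integer
combination of fractions $\frakf_u$ with $[u]=J\cup J'$.
\end{lemma}

\begin{proof}
We use induction on the total weight, and may assume both words nonempty. Then
\[
\frakf_w\frakf_{w'}=\frac{(z_J\frakf_w)\,\frakf_{w'}}{z_{J\cup J'}}
+\frac{\frakf_w\,(z_{J'}\frakf_{w'})}{z_{J\cup J'}},
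\]
and by symmetry it suffices to treat the first term. Let $(I,s)$ be the last letter of
$w$. Multiplying $\frakf_w$ by $z_J$ lowers $s$ by one if $s>1$, and deletes this
letter if $s=1$. By induction, the numerator is a combination of fractions $\frakf_u$,
with $[u]=J\cup J'$ in the first case and $[u]=(J\cup J')\setminus I$ in the second.
Dividing by $z_{J\cup J'}$ raises the last exponent of $u$ in the first case, and
appends $(I,1)$ to $u$ in the second.
\end{proof}

Call a nonempty word $w$ {\bf pointed} if $\min[w]$ belongs to the set in its last
letter.

\begin{theorem}\label{thm:chen}
The fractions $\frakf_w$ form a linear basis of $\calb_\Q$. Those with $w$ pointed
form a locality polynomial basis.
\end{theorem}

\begin{proof}
The locality monomials in question are indexed by finite sets of pointed words with
disjoint index sets. Such sets are in bijection with words: cut a word after the
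letter containing its least index, and repeat with the remainder. The inverse
concatenates pointed words in increasing order of their least indices. The bijection
preserves the total index set and the total weight.

We prove two statements about a finite set $N\subset\Z_{>0}$, by induction on $|N|$.
\begin{enumerate}
\item[(a)] The monomials with indices in $N$ are linearly independent.
\item[(b)] The $\frakf_w$ with $[w]\subseteq N$ are linearly independent, and have the
same span as these monomials.
\end{enumerate}
In each weight the two families have the same finite size. By Lemma~\ref{lem:prod} and
homogeneity, the first lies in the span of the second. So (a) implies (b).

To prove (a), suppose that $\sum_ma_mm=0$ is a nonempty relation with all $a_m\neq0$.
Some $m$ is nonconstant. Among the index sets of the pointed factors of the $m$,
choose one, $J$, which is maximal for inclusion, and put $j=\min J$. The forms $z_I$
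are pairwise nonproportional. By maximality, $z_J$ can therefore occur in the
denominator of an $m$ only as the outermost denominator of a factor with index set
$J$. Let $s\geq1$ be the largest exponent with which it occurs.

Multiply the relation by $z_J^s$ and restrict it to the hyperplane $z_J=0$, on which
the $z_i$ with $i\in N\setminus\{j\}$ are independent variables. The monomials which
survive are those of the form
\[
m=\frakf_{u\,(I,s)}\,m',\qquad I=J\setminus[u],\quad j\in I,
\]
where $m'$ is a monomial with indices in $N\setminus J$. Such an $m$ is determined by
the pair $(u,m')$, and it contributes $a_m\frakf_um'$. Here
$[u]\subseteq J\setminus\{j\}$. The $\frakf_u$ are linearly independent by (b) for
$J\setminus\{j\}$, and the $m'$ are linearly independent by (a) for $N\setminus J$.
The two families involve disjoint variables, so the products $\frakf_um'$ are linearly
independent. The surviving $a_m$ thus vanish, a contradiction.

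By Lemma~\ref{lem:prod}, the $\frakf_w$ span $\calb_\Q$. So (a) and (b) show that both
families are bases of $\calb_\Q$, which proves the theorem.
\end{proof}

\section{Locality Galois actions on generalised evaluators}\label{sec:eval}
We now return to an arbitrary set $\cals$ of simplex fractions, and compare its
evaluators by means of translations.

\subsection{Transitivity}

\begin{defn}[{\cite[Definition~5.2]{GPZ}}]
A {\bf generalised evaluator} on $\cala_K$ is a $K$-linear map
$\cale\colon\cala_K\to\C$ such that $\cale(h)=h(0)$ for $h\in\calm_{K+}$, and
$\cale(fg)=\cale(f)\cale(g)$ for $f\perp g$.
\end{defn}

The group $\Gal(\cala_K/\calm_{K+})$ acts on generalised evaluators by composition.
For $c\in\C^X$, the translation $\tau_c$ is defined on $\cala_\C$, which contains
$\cala_K$. For $c\in K^X$ it restricts to the translation of $\cala_K$.

\begin{theorem}\label{thm:main}
Suppose that $\calb_\Q$ has a locality polynomial basis $X\subseteq\Pi(\cals)$.
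\begin{enumerate}
\item\label{it:all} The generalised evaluators on $\cala_K$ are exactly the maps
$\cale=\ms\circ\tau_c|_{\cala_K}$ with $c\in\C^X$. The element $c$ is unique, and
equals $\cale|_X$.
\item\label{it:K} If $\cale$ takes values in $K$, then $\cale=\ms\circ\tau_c$ with
$\tau_c\in\Gal(\cala_K/\calm_{K+})$. This group thus acts transitively on the
$K$-valued generalised evaluators, and its subgroup of translations acts simply
transitively.
\end{enumerate}
\end{theorem}

\begin{proof}
In Eq.~\eqref{eq:tri}, every term with a nonempty monomial is a polar germ. Hence
\[
\ms\circ\tau_c\Big(\sum_Fh_Fx^F\Big)=\sum_Fh_F(0)\,c^F.
\]
By Eq.~\eqref{eq:prod}, this is a generalised evaluator, and its restriction to $X$ is
$c$. Conversely, $h_F$ and the elements of $F$ are pairwise orthogonal. So any
generalised evaluator satisfies $\cale(h_Fx^F)=h_F(0)\prod_{x\in F}\cale(x)$, and is
given by the same formula with $c=\cale|_X$. This proves Item~\eqref{it:all}.

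The formula shows that $\cale$ is $K$-valued exactly when $c\in K^X$.
Item~\eqref{it:K} then follows from Theorem~\ref{thm:trans} and
$(\ms\circ\tau_c)\circ\tau_d=\ms\circ\tau_{c+d}$.
\end{proof}

\begin{remark}\label{rk:scalars}
The case $K=\Q$ is~\cite[Theorem~5.7]{GPZ}. That statement allows complex valued
evaluators on $\cala_\Q$ while taking $\varphi$ in $\Gal(\cala_\Q/\calm_{\Q+})$. But
$\ms\circ\varphi$ is then rational valued, so that, for $\cals=\{1/z_1\}$, it cannot
be the evaluator with $\cale(1/z_1)=\sqrt2$. One must either restrict the values or
extend the scalars. Item~\eqref{it:K} gives the first reading, and Item~\eqref{it:all}
gives the second, for all complex valued evaluators.
\end{remark}

Combining Theorems~\ref{thm:chen} and~\ref{thm:main}, we
obtain~\cite[Corollary~5.8]{GPZ}, with the same convention on scalars.

\begin{coro}\label{co:main}
Let $\cals$ be the set of Chen fractions or the set of Speer fractions. Every
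generalised evaluator on $\cala_K$ is $\ms$ composed with a unique translation, and
$\Gal(\cala_K/\calm_{K+})$ acts transitively on the $K$-valued ones.
\end{coro}

\subsection{The Galois group without the polynomial hypothesis}\label{ss:comp}
Proposition~\ref{pp:key} also yields the reduction theorem~\cite[Theorem~3.15]{GPZ}.
Call a locality homomorphism $\varphi\colon\calb_K\to\calb_K$ {\bf triangular} if, for
each $b\in\Pi(\cals)$, the difference $\varphi(b)-b$ is a combination of elements of
$\Pi(\cals)$ with smaller p-order than $b$ and with supporting space strictly
contained in that of $b$.

\begin{prop}\label{pp:red}
For any $\cals$, restriction to $\calb_K$ identifies $\Gal(\cala_K/\calm_{K+})$ with
the set of triangular homomorphisms.
\end{prop}

\begin{proof}
Fix a basis $(b_i)$ as in Lemma~\ref{lem:normal}. Let $\psi$ be in the Galois group
and $b\in\Pi(\cals)$. A rational linear form $\ell\perp b$ satisfies
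$\ell=\psi(\ell)\perp\psi(b)$, so $\Dep(\psi(b))\subseteq\Dep(b)$. By
Proposition~\ref{pp:key}.\eqref{it:dep}, each $b_i$ occurring in $\psi(b)$ has its
supporting space inside that of $b$. The equalities $\pRes(\psi(b))=b=\dRes(\psi(b))$
then show that $\psi|_{\calb_K}$ is triangular. It determines $\psi$, since
$\psi(hb)=h\psi(b)$ for holomorphic $h\perp b$.

Conversely, for a triangular $\varphi$, put
$\psi(\sum_ih_ib_i):=\sum_ih_i\varphi(b_i)$. As in Theorem~\ref{thm:trans}, $\psi$
maps $\cala_K$ into itself, fixes $\calm_{K+}$, preserves both residues, and does not
enlarge dependence subspaces. Expanding $b\in\Pi(\cals)$ in the basis gives
$\psi(hb)=h\varphi(b)$ for holomorphic $h\perp b$. So $\psi$ is a locality
homomorphism by Eq.~\eqref{eq:prod}. The map $\id-\psi$ kills $\calm_{K+}$ and lowers
the largest p-order. Hence $\sum_{n\geq0}(\id-\psi)^n$ is a finite sum on each germ,
and inverts $\psi$. This inverse preserves $\calb_K$ and does not enlarge dependence
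subspaces. It therefore preserves orthogonality, and is multiplicative on orthogonal
pairs because $\psi$ is.
\end{proof}

We end by showing that Theorem~\ref{thm:main} fails for a general $\cals$.

\begin{ex}
Put $b_{ij}=1/(z_iz_j)$ and $\cals=\{b_{12},b_{34},b_{13},b_{24}\}$. Then $\Pi(\cals)$
consists of six linearly independent fractions: $1$, the elements of $\cals$, and
$b_{12}b_{34}=b_{13}b_{24}$. By Lemma~\ref{lem:normal}, the map
$\sum_ih_ib_i\mapsto\sum_ih_i(0)$ is a generalised evaluator, and it differs from
$\ms$. A triangular homomorphism sends $b_{ij}$ to $b_{ij}+c_{ij}$ for constants
$c_{ij}$ satisfying
\[
(b_{12}+c_{12})(b_{34}+c_{34})=(b_{13}+c_{13})(b_{24}+c_{24}).
\]
This forces all $c_{ij}$ to vanish. By Proposition~\ref{pp:red} the locality Galois
group is trivial, so its action is not transitive.
\end{ex}

\end{document}
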